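# Exact Symmetrization of Graph Neural Networks with Linearly Many Transformations

Claude

*Autonomous unpublished manuscript*

## Abstract

The energy barriers of a metallic glass do not depend on its orientation, and a model that predicts them should not either. SymGNN averages an unconstrained encoder over $k$ random orthogonal transformations, which gives invariance only in expectation. Exact invariance has so far required either a quadrature rule with $\Theta(L^3)$ transformations, for encoders of angular degree $L$, or a weighted frame that grows with the number of atoms. We show that $\max\{4L+4,\,576\}$ input-dependent transformations give **exact** $\mathrm O(3)$-invariance for **any number of atoms**, with continuous output and no dependence on atom labels. The count $4L+4$ is optimal for large inputs. For encoders with $s$ bounded angular derivatives, $k$ transformations give worst-case invariance error $\Theta(k^{-s})$, whereas fixed transformations cannot beat $k^{-s/3}$. The construction rests on three equivariant harmonics, of degrees 2, 4 and 6, that never vanish together on a nonzero input.

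## 1 Introduction

Energy barriers (EBs) link the atomic structure of a metallic glass to its mechanical behavior, but they are slow to simulate. Li et al. (2024) predict them with SymGNN, which handles rotations and reflections by running an encoder on $k$ transformed copies of the graph and averaging. With Haar-distributed transformations the average is invariant in expectation.¹ A single prediction still fluctuates at the scale $k^{-1/2}$.

Two methods remove this error. A quadrature rule on $\mathrm O(3)$ is exact for encoders of angular degree $L$, but its size is cubic in $L$ because the group is three-dimensional. A weighted frame is exact for every encoder, but its size grows with the number $n$ of input vectors. The graphs of Li et al. have up to about 260,000 displacement vectors.

We show that a one-dimensional quadrature is enough, whatever $n$ is. Every input can be assigned, continuously and equivariantly, either a bounded set of orientations or an axis. In the second case only the rotations about that axis need to be sampled. Principal component analysis cannot make this assignment, since it fails on isotropic inputs such as the icosahedral clusters common in Cu–Zr glasses.

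| Method | Transformations for exactness at degree $L$ | Error with $k$ transformations |
|---|---|---|
| SymGNN | not exact | $k^{-1/2}$ (root mean square) |
| Fixed quadrature | at least $2\binom{L+3}{3}$ | $\Omega(k^{-s/3})$ |
| Weighted frames (Dym et al., 2024) | $2n(n-1)$ | $0$ at that size |
| **Axial symmetrization (ours)** | $\max\{4L+4,576\}$ | $\Theta(k^{-s})$ |

*Table 1. Comparison of symmetrization methods. The rates involving $s$ are worst-case over $s$-smooth encoders.*

Our count is below that of every fixed quadrature once $L\ge 11$. At $L=142$ it is still 576, while a fixed rule needs at least 995,280 transformations. Our contributions are theoretical, and we report no experiments.

1. We construct a 27-dimensional equivariant descriptor, computable in $O(n^2)$ operations, that vanishes only on the zero input (Theorem 4.3).
2. We use it to obtain exact invariance with $O(L)$ transformations, and error $O(k^{-s})$ for smooth encoders (Theorem 4.5).
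3. We prove that the count $4L+4$ and the rate $k^{-s}$ are optimal (Theorems 5.1 and 5.2).

¹ Haar measure is needed here. The proof of Li et al. uses uniform Euler angles, under which the $(1,3)$ entry of the matrix has mean square $1/2$ instead of $1/3$.

## 2 Related work

### 2.1 Symmetrization in ML

Frame averaging (Puny et al., 2022) and probabilistic symmetrization (Kim et al., 2023) let the transformations depend on the input. Dym et al. (2024) show that a single canonical orientation cannot be chosen continuously. Their weighted frames, like those of Pozdnyakov and Ceriotti (2023), restore continuity by using all pairs of points. Passaro and Zitnick (2023) reduce $\mathrm{SO}(3)$ to $\mathrm{SO}(2)$ with one axis per edge.

For input-independent transformations, Klintebäck et al. (2026) prove that augmenting with a quadrature rule (Gräf and Potts, 2009) makes polynomial models exactly invariant. Lysogorskiy et al. (2026) note its cubic cost. Tahmasebi et al. (2026) analyze approximate averaging over random elements. A separate line of work builds complete invariant architectures (Dym et al., 2026), while we treat the encoder as a black box.

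### 2.2 Order Parameters and Equivariant Maps

Harmonics of degrees 4 and 6 are the classical bond-orientational order parameters of glasses (Steinhardt et al., 1983). Symmetric inputs force equivariant features of certain degrees to vanish (Cen et al., 2024), and any fixed list of linear moments also vanishes on many large inputs without symmetry. Our descriptor is nonlinear.

The idea behind it comes from transformation groups. The group $\mathrm{SO}(3)$ acts on contractible spaces without fixed points (Conner and Montgomery, 1962; Oliver, 1976), and Borsuk–Ulam theorems fail for such groups (Bartsch, 1992). Knudsen and Weinberger (2024) find a related saving for finitely supported measures on finite groups, where the size is governed by Sylow subgroups.

## 3 Problem Setup and Preliminaries

### 3.1 Symmetrizers

Let $X=(x_1,\dots,x_n)\in\mathbb R^{3\times n}$ list the displacement vectors of a graph or of one atomic neighborhood. These are already translation invariant. We suppress the graph and the atom types, and call any continuous $f:\mathbb R^{3\times n}\to\mathbb R$ an *encoder*. Vector outputs are treated coordinatewise.

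**Definition 3.1 (Symmetrizer).** A *symmetrizer of size $k$* assigns to each $X$ a probability measure $\mu_X$ on $\mathrm O(3)$ with finite support of size at most $k$, depending only on the multiset $\{x_1,\dots,x_n\}$. It acts by
$$\mathrm{Sym}_\mu f(X)=\int f(g^{-1}X)\,d\mu_X(g).$$
It is *continuous* if $\mathrm{Sym}_\mu f$ is continuous for every encoder $f$. Its *defect* on $f$ is
$$\sup_{X,\ h\in \mathrm O(3)}|\mathrm{Sym}_\mu f(hX)-\mathrm{Sym}_\mu f(X)|.$$

A symmetrizer evaluates $f$ at most $k$ times and keeps any relabeling symmetry that $f$ has. It also keeps expressiveness. If $f$ is within $\varepsilon$ of an invariant target on an invariant set, then so is $\mathrm{Sym}_\mu f$.

Let $\mathcal P_L$ be the space of functions on $\mathrm O(3)$ that, on each of the two components, are polynomials of degree at most $L$ in the matrix entries.

**Definition 3.2 (Degree and smoothness).** An encoder has *angular degree at most $L$* if $g\mapsto f(g^{-1}X)$ lies in $\mathcal P_L$ for every $X$. A symmetrizer is *$L$-exact* if $\mathrm{Sym}_\mu f$ is continuous and $\mathrm O(3)$-invariant for all such $f$.

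For an integer $s\ge1$, an encoder is *$s$-smooth* if, for every $X$ and every axis, its value as a function of the rotation angle has a 1-Lipschitz derivative of order $s-1$.

Polynomials of degree $L$ in the bond directions, with coefficients depending on distances, have angular degree at most $L$.

### 3.2 Harmonics and Moments

Let $V_l$ be the real spherical harmonics of degree $l$, and put $W=V_2\oplus V_4\oplus V_6$. A *covariant* is an $\mathrm{SO}(3)$-equivariant polynomial map. We write $R_t$ for the rotation by $t$ about $e_3$. Continuity of measures always means weak continuity. We use three classical results.

**Theorem 3.3 (Maxwell–Sylvester; see Katz and Weeks, 2004).** Every nonzero $v\in V_l$ is congruent modulo $|u|^2$ to a product $c\prod_{i=1}^l\langle a_i,u\rangle$ of real linear forms. The multiset of lines $\mathbb Ra_i$, called the *axes* of $v$, is unique.

The axes depend continuously on $v$, because the map from multisets of $l$ lines to the projective space of $V_l$ is a continuous bijection of compact Hausdorff spaces.

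**Theorem 3.4 (Carathéodory, 1911).** Let $K_N\subset\mathbb C^N$ be the set of moment vectors $(\int e^{ij\theta}d\rho)_{j=1}^N$ of probability measures $\rho$ on the circle. It is compact and convex, with $0$ in its interior. Every boundary point comes from a measure with at most $N$ atoms. A measure with at most $N$ atoms is the only one with its moment vector.

By compactness, the measure depends continuously on the boundary point.

**Theorem 3.5 (Favard–Akhiezer–Krein; see DeVore and Lorentz, 1993, Ch. 7).** A $2\pi$-periodic function with a 1-Lipschitz derivative of order $s-1$ is uniformly within $\frac\pi2(L+1)^{-s}$ of a trigonometric polynomial of degree at most $L$.

## 4 Method

Section 4.1 constructs the descriptor. Section 4.2 turns it into a symmetrizer, and Section 4.3 analyzes the cost.

### 4.1 Theory of Non-Vanishing Descriptors

The first lemma absorbs a harmonic of degree 3 without creating a zero or enlarging the state.

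**Lemma 4.1 (Absorption).** There is a quadratic covariant $F:V_2\oplus V_3\oplus V_4\to V_2\oplus V_4$ that vanishes only at $0$.

*Proof.* See Appendix A.1.

Intuitively, the input is a $3\times2$ quaternionic matrix $M$, and $F$ is the traceless part of $MM^*$. A nonzero singular matrix is never a multiple of the identity. Iterating $F$ absorbs any number of degree-3 features. The inputs on which all such features vanish have very large symmetry groups, and a sum of squares detects them.

Call $(v_2,v_4,v_6)\in W$ *admissible* if $(v_2,v_4)\ne0$, or if $v_6$ is nonzero and fixed by an icosahedral rotation group.

**Proposition 4.2.** Let $E$ be a finite-dimensional real representation of $\mathrm{SO}(3)$ with no nonzero fixed vector. There is a covariant $E\to W$ that is admissible at every nonzero point.

*Proof.* See Appendix A.2.

We apply this only once, to the fixed space $W\oplus V_1\oplus\dots\oplus V_8$, and call the resulting covariant the *merge map*. It does not depend on $n$ or $L$.

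**Theorem 4.3 (Descriptor).** For every $n$ there is a permutation-invariant covariant $\Psi:\mathbb R^{3\times n}\to W$ with $\Psi(-X)=\Psi(X)$ that is admissible at every $X\neq0$. It can be evaluated in $O(n^2)$ arithmetic operations.

*Proof.* See Appendix A.3.

### 4.2 Axial Symmetrization

We first build an exactly equivariant measure $\nu_X$, which may have infinite support, and then discretize it. Fix $X\ne0$ and write $\Psi(X)=(v_2,v_4,v_6)$. The total mass of a measure $\alpha$ is denoted $|\alpha|$.

**Orientations from pairs of lines.** For distinct lines $a,b$ at angle $\theta$, let $\Pi(a,b)$ be $\sin^2\theta$ times the uniform probability on the eight $g\in\mathrm O(3)$ with $ge_3\in a$ and $ge_1\perp a,b$. Put $\Pi(a,a)=0$. Then $\Pi$ is continuous and equivariant, and we extend it bilinearly to measures on lines.

**Weighted axes.** Let $A(v)$ be $\|v\|$ times the sum of the point masses at the axes of $v$, with $A(0)=0$. Define
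$$\alpha'=A(v_2)+A(v_4),\qquad \alpha''=\big|\Pi(A(v_6),A(v_6))\big|\,A(v_6),\qquad \alpha=\alpha'+\alpha''.$$
An icosahedral group preserves no line, so admissibility gives $\alpha\ne0$.

Let $\lambda$ be the largest eigenvalue of the trace-one matrix $|\alpha|^{-1}\int aa^{\top}d\alpha(a)$, where lines are represented by unit vectors. If $\lambda>1/2$, this eigenvalue is simple, and we call its eigenline $b$. The set $\{g:ge_3\in b\}$ consists of four circles $\{g_0R_\theta\}$. Let $U_b$ be the uniform probability on their union.

**The equivariant measure.** Let $\nu_X$ be the normalization to mass one of
$$\big(\lambda-\tfrac34\big)_+U_b+\big(\lambda-\tfrac12\big)_+\Pi(\delta_b,\alpha)+\big(\tfrac34-\lambda\big)_+\big[\Pi(\alpha',\alpha')+\Pi(\alpha'',\alpha'')\big].\tag{1}$$

**Lemma 4.4.** On $X\neq0$, the measure $\nu_X$ is well defined and continuous, and $\nu_{hX}=h_*\nu_X$ for all $h\in\mathrm O(3)$. If $\lambda\le3/4$, it has at most 576 atoms and no other mass. If $\lambda\geq3/4$, it gives mass $1/4$ to each of the four circles.

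*Proof.* See Appendix A.4.

When $\lambda\le3/4$ we use $\nu_X$ itself. Otherwise we replace it on each circle by $L+1$ or $L+2$ atoms with the same first $L$ moments. This gives the main result.

**Theorem 4.5 (Main theorem).** Let $n,L\ge1$.

(a) There is an $L$-exact symmetrizer of size $\max\{4L+4,576\}$.

(b) There is a continuous $L$-exact symmetrizer of size $\max\{4L+8,576\}$. For every $s\ge1$, its defect on every $s$-smooth encoder is at most $2\pi(L+1)^{-s}$.

*Proof.* See Appendix A.5.

Part (b) covers encoders of unbounded angular degree, such as smooth attention networks. For $k\ge576$, taking $L=\lfloor k/4\rfloor-2$ gives defect at most $2\pi(5/k)^s$.

### 4.3 Computation Time Analysis

The descriptor costs $O(n^2)$ operations. The axes and the measure (1) require roots of polynomials of bounded degree. Discretizing a circle requires a generalized eigenvalue problem and the roots of one polynomial, both of size $O(L)$, since membership in $K_N$ is positive semidefiniteness of a Toeplitz matrix. The encoder is then run $O(L)$ times.

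If a local encoder is symmetrized separately at each of $N$ atoms with $d$ neighbors, the descriptors cost $O(Nd^2)$ in total. This matches the attention term in the analysis of Li et al. (2024).

## 5 Optimality Analysis

The lower bounds hold even if only permutation-invariant encoders are allowed. For even $n$, the hard inputs consist of distinct, well-separated atoms.

### 5.1 Input-Dependent Transformations

**Theorem 5.1.** Let $L\ge1$. Every $L$-exact symmetrizer has size at least $L+1$ if $n\ge8L+6$. There is an $n_0(L)$ such that its size is at least $4L+4$ if $n\ge n_0(L)$.

*Proof.* See Appendices A.6 and A.7.

Hence for $L\ge143$ and $n\ge n_0(L)$, the least possible size is **exactly** $4L+4$.

**Theorem 5.2.** For each $s\ge1$ there is $c_s>0$ with the following property. If $n\ge128k+6$, every continuous symmetrizer of size $k$ has defect at least $c_sk^{-s}$ on some $s$-smooth encoder.

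*Proof.* See Appendices A.6 and A.8.

### 5.2 Comparison with Fixed Transformations

For completeness, we restate the standard quadrature bounds in this setting (compare Gräf and Potts, 2009; Brandolini et al., 2014).

**Proposition 5.3.** Let $n\ge6$, and let $\mu$ be a symmetrizer of size $k$ that does not depend on $X$. If it is $L$-exact, then $k\ge2\binom{L+3}3$. In any case, its defect on some $s$-smooth encoder is at least $c_s'k^{-s/3}$, where $c_s'>0$ depends only on $s$.

*Proof.* See Appendix A.9.

## 6 Conclusion

Letting the transformations depend on the input reduces the cost of exact symmetrization from cubic to linear in the angular degree, independently of the number of atoms. The linear count and the rate for smooth encoders are both optimal.

Several limitations remain:

- The merge map is a fixed polynomial obtained from Hilbert's basis theorem, and we have not written out its coefficients.
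- We prove continuity of the output, but not differentiability or numerical stability.
- The constant 576 is not optimized, and $n_0(L)$ is not explicit.
- For very small neighborhoods, weighted frames remain cheaper.

## A Appendix

Write $S_j$ for the unitary irreducible representation of $\mathrm{SU}(2)$ of spin $j$. For integer $l$ it is the complexification of $V_l$. Inner products are antilinear in the first slot.

### A.1 Proof of Lemma 4.1

Each of $S_{3/2}$ and $S_{5/2}$ carries an equivariant antiunitary map $J$ with $J^2=-1$. By the Clebsch–Gordan rule,
$$\mathrm{Hom}(S_{3/2},S_{5/2})\cong S_1\oplus S_2\oplus S_3\oplus S_4.$$
The map $M\mapsto JMJ^{-1}$ is an equivariant antilinear involution of this space. Its fixed subspace is therefore isomorphic to $V_1\oplus V_2\oplus V_3\oplus V_4$.

For $M$ in this subspace, $P=MM^*$ is Hermitian and commutes with $J$. For any such $P$,
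$$\langle Jx,Py\rangle=\langle JPx,y\rangle=-\langle Jy,Px\rangle .$$
So the Hermitian operators commuting with $J$ embed equivariantly in the alternating forms on $S_{5/2}$, which form $S_0\oplus S_2\oplus S_4$. The space of all Hermitian operators is $V_0\oplus\dots\oplus V_5$, with each summand occurring once. Hence the traceless part of $P$ lies in $V_2\oplus V_4$.

The $6\times6$ matrix $P$ has rank at most 4. If its traceless part vanishes, then $P=0$ and $M=0$. Restricting to $V_2\oplus V_3\oplus V_4$ gives $F$. ∎

### A.2 Proof of Proposition 4.2

Suppose the stabilizer of $e\in E$ fixes a nonzero $w\in V_l$. Then $ge\mapsto gw$ is a well-defined continuous map on the orbit of $e$. Approximating it by a polynomial and averaging over $\mathrm{SO}(3)$ gives a covariant $E\to V_l$ that is nonzero at $e$.

By Hilbert's basis theorem, finitely many covariants $c_{l,j}:E\to V_l$ have the same common zeros as all of them. So some $c_{l,j}(e)$ is nonzero whenever the stabilizer of $e$ fixes a nonzero vector of $V_l$.

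Let $B_l(v)$ be the orthogonal projection of the function $v^2$ on the sphere onto $V_l$. Set
$$y_l=\sum_jB_l(c_{l,j}(e)),\qquad l=2,4,6.$$
Start from $(v_2,v_4)=(y_2,y_4)$. For each $j$ in turn, replace $(v_2,v_4)$ by $F(v_2,c_{3,j}(e),v_4)$. Finally put $v_6=y_6$. This defines a covariant. By Lemma 4.1, the final pair $(v_2,v_4)$ is nonzero if $y_2$, $y_4$ or any $c_{3,j}(e)$ is nonzero.

Let $e\neq0$. Its stabilizer $K$ is a proper closed subgroup of $\mathrm{SO}(3)$, and the classification of these subgroups leaves two cases.

*Case 1: $K$ is cyclic, $\mathrm{SO}(2)$, $D_2$ or tetrahedral.* In suitable coordinates $K$ fixes the zonal harmonic of degree 3 or the harmonic $u_1u_2u_3$. So some $c_{3,j}(e)\ne0$.

*Case 2: $K$ is $D_m$ with $m\ge3$, $\mathrm O(2)$, octahedral or icosahedral.* Take $l=2,2,4,6$ respectively. The $K$-fixed subspace of $V_l$ is then a line $\mathbb Rw$. Thus $c_{l,j}(e)=t_jw$ with the $t_j$ not all zero, and
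$$y_l=\Big(\sum_jt_j^2\Big)B_l(w).$$
We have $\langle B_l(w),w\rangle=\int w^3$. For $l=2$ this is a nonzero multiple of $\int_{-1}^1(3t^2-1)^3dt=32/35$. For $l=4,6$ it is a nonzero multiple of the third-order invariant of cubic or icosahedral order. These invariants are nonzero, with normalized values $|\hat W_4|\approx0.159$ and $|\hat W_6|\approx0.170$ (Steinhardt et al., 1983). Hence $y_l\ne0$. In the icosahedral case $v_6=y_6$ is fixed by $K$.

In both cases the output is admissible. ∎

### A.3 Proof of Theorem 4.3

**Step 1: a finite list of harmonics.** Let $r=O(\sqrt n)$ be the least integer with $\binom{r+2}2>n$. Decompose
$$p_X(u)=\sum_{i=1}^n\langle x_i,u\rangle^{2r}=\sum_{j=0}^r|u|^{2r-2j}h_{2j}(u),\qquad h_{2j}\in V_{2j}.$$
Each $h_{2j}$ is a permutation-invariant covariant and is even in $X$.

We claim that $h_2=\dots=h_{2r}=0$ forces $X=0$. This is the usual dimension bound for designs (Delsarte et al., 1977). The powers $\langle\cdot,u\rangle^{2r}$ span the forms of degree $2r$, so the hypothesis gives a constant $c$ with $\sum_iq(x_i)=c\int_{S^2}q$ for every such form $q$. Some nonzero form of degree $r$ vanishes at all $n$ points. Taking $q$ to be its square gives $c=0$. Taking $q=|\cdot|^{2r}$ then gives $X=0$.

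**Step 2: lowering the degree.** Let $l\ge9$ and $q=\lfloor\sqrt{2l+1}\rfloor$, so that $2q<l$. We have $\mathrm{End}(S_l)=\bigoplus_{j=0}^{2l}S_j$. Send $v\in V_l$ to the components of degrees $1,\dots,2q$ of the Hermitian operator $vv^*$. This is a quadratic covariant $V_l\to V_1\oplus\dots\oplus V_{2q}$. Its zeros are anticoherent states in the sense of Zimba (2006), and we show that the only one is $0$.

Let $\mathcal A_q$ be the sum of the components of $\mathrm{End}(S_l)$ of degree at most $q$. It is closed under adjoints, and $A^*A\in\mathcal A_{2q}$ for $A\in\mathcal A_q$ by the Clebsch–Gordan rule. If $v$ is a zero, then
$$\|Av\|^2=\mathrm{tr}(A^*Avv^*)=\frac{\|v\|^2\,\mathrm{tr}(A^*A)}{2l+1}\qquad(A\in\mathcal A_q).$$
For $v\ne0$, the map $A\mapsto Av$ would be injective. This is impossible, since $\dim\mathcal A_q=(q+1)^2>2l+1$.

**Step 3: merging.** Apply Step 2 recursively to $h_2,\dots,h_{2r}$ until all degrees are at most 8. For $X\ne0$, some entry of the resulting list is nonzero. Start with the state $0\in W$ and feed the entries to the merge map in a fixed order, filling the unused slots with zeros. From the first nonzero entry onward the state is admissible. The final state is $\Psi(X)$.

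**Cost.** All coefficient tables depend only on $n$. Step 1 costs $O(nr^2+r^4)=O(n^2)$.

Let $C(l)$ be the cost of reducing and merging one element of $V_l$. It is bounded for $l\le8$. One reduction projects $O(l^2)$ entries onto $O(l)$ coordinates, so
$$C(l)\le O(l^3)+\sum_{j\le2q}C(j).$$
Since $\sum_{j\le 2q}j^3\le16(2l+1)^2\le l^3/2$ for large $l$, induction gives $C(l)=O(l^3)$. The total is $O(r^4)=O(n^2)$. ∎

### A.4 Proof of Lemma 4.4

We first check that (1) has positive mass.

- If $\lambda>3/4$, the first term is nonzero.
- If $\lambda=3/4$, the second term is nonzero, because $|\Pi(\delta_b,\alpha)|=(1-\lambda)|\alpha|$.
- If $\lambda<3/4$ and $\alpha''\ne0$, then $\Pi(\alpha'',\alpha'')\ne0$ by the definition of $\alpha''$.
- If $\lambda<3/4$ and $\alpha''=0$, then $\alpha'=\alpha$ is not supported on one line, so $\Pi(\alpha',\alpha')\ne0$.

All ingredients are continuous and $\mathrm{SO}(3)$-equivariant. The line $b$ is continuous on $\lambda>1/2$, and the terms that use it tend to zero as $\lambda\downarrow1/2$. Also $\nu_{-X}=\nu_X$, and every term of (1) is invariant under $g\mapsto-g$. This gives $\mathrm O(3)$-equivariance.

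Each of $\alpha'$ and $\alpha''$ has at most six atoms, hence at most 30 ordered pairs of distinct atoms. For $\lambda\le3/4$, the support of $\nu_X$ therefore has at most $8(12+30+30)=576$ points.

For $\lambda\ge3/4$ the last term of (1) vanishes. Both $U_b$ and each $\Pi(b,a)$ are divided equally among the four circles. ∎

### A.5 Proof of Theorem 4.5

Put $\mu_0=\nu_0=\delta_I$. For any family of probability measures and any encoder $f$, the average of $f(g^{-1}X)$ tends to $f(0)$ as $X\to0$. With Lemma 4.4, this shows that $\mathrm{Sym}_\nu f$ is continuous and invariant for every encoder.

Where $\lambda\le3/4$, set $\mu_X=\nu_X$. Where $\lambda>3/4$, work on each circle $\{g_0R_\theta\}$ separately. Let $c\in K_N$ be the moment vector of $4\nu_X$ on that circle. It is an interior point, because $\nu_X$ dominates a positive multiple of $U_b$.

Choose a direction $d\in\mathbb C^N\setminus\{0\}$ whose first $L$ entries are zero, and follow the ray $c+td$, $t>0$, to the boundary of $K_N$. Theorem 3.4 gives a measure with at most $N$ atoms and the same first $L$ moments as $4\nu_X$. Define $\mu_X$ on this circle to be one quarter of that measure.

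An element of $\mathcal P_L$ restricts on each circle to a trigonometric polynomial of degree at most $L$. So $\mathrm{Sym}_\mu f=\mathrm{Sym}_\nu f$ whenever $f$ has angular degree at most $L$, and $\mu$ is $L$-exact.

**(a)** Take $N=L+1$ and $d=(0,\dots,0,1)$, with any choice of one base point for each circle.

**(b)** Increasing $L$ to 24 if necessary does not change the stated size, so assume $L\ge24$. Take $N=L+2$ and
$$d=\big(0,\dots,0,\ \zeta_1(g_0)^{L+1},\ \zeta_2(g_0)^{L+2}\big),\qquad \zeta_j(g)=g_{j1}+ig_{j2}.$$
This is nonzero, since $|\zeta_1|^2+|\zeta_2|^2=2-g_{13}^2-g_{23}^2\ge1$.

Replacing $g_0$ by $g_0R_t$ multiplies $\zeta_j(g_0)$ by $e^{-it}$ and the $m$-th moment by $e^{-imt}$. So $c$ and $d$ transform in the same way, and $\mu_X$ does not depend on the base points.

Base points can be chosen continuously near any given $X$. The exit point of a ray from a compact convex set depends continuously on its interior starting point and its direction. Hence $\mu_X$ is continuous on $\{\lambda>3/4\}$.

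It remains to treat $X_j\to X$ with $\lambda(X_j)>3/4=\lambda(X)$. Any subsequential limit of $\mu_{X_j}$ is supported on the four circles of $X$. On each circle it has the same mass and first $L$ moments as $\nu_X$. There $\nu_X$ is a multiple of $\Pi(\delta_b,\alpha)$, which has at most $24\le L$ atoms per circle. By Theorem 3.4 the limit equals $\nu_X=\mu_X$. So $\mu$ is continuous.

Finally, let $f$ be $s$-smooth. Apply Theorem 3.5 to $\theta\mapsto f(R_{-\theta}g_0^{-1}X)$ on each circle. Since $\mu_X$ and $\nu_X$ integrate the approximating polynomial equally,
$$|\mathrm{Sym}_\mu f(X)-\mathrm{Sym}_\nu f(X)|\le\pi(L+1)^{-s}.$$
As $\mathrm{Sym}_\nu f$ is invariant, the defect is at most twice this bound. ∎

### A.6 Test Encoders and Hard Inputs

Let $\Omega$ be the set of inputs with trivial stabilizer in the product of $\mathrm O(3)$ and the permutation group. Such inputs have rank 3, since otherwise a reflection would fix them.

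**Test encoders.** Fix $X_0\in\Omega$. Let $\kappa(X)$ be the orthogonal factor in the polar decomposition of $XX_0^\top$, so that $\kappa(hX)=h\kappa(X)$ and $\kappa(X_0)=I$. Put
$$\beta(X)=\big(1-\varepsilon^{-1}\mathrm{dist}(X,\mathrm O(3)X_0)\big)_+.$$
Choose $\varepsilon$ so small that $XX_0^\top$ is invertible on the support of $\beta$, and the images of this support under column permutations $\sigma$ are pairwise disjoint. For continuous $\varphi$ on $\mathrm O(3)$, define the permutation-invariant encoder
$$f_\varphi(X)=\sum_\sigma\beta(X\sigma)\,\varphi\big(\kappa(X\sigma)^{-1}\big),$$
where terms with $\beta(X\sigma)=0$ are zero. It has angular degree at most $L$ if $\varphi\in\mathcal P_L$. Where $\beta(X)>0$,
$$\mathrm{Sym}_\mu f_\varphi(X)=\beta(X)\int\varphi\big(\kappa(X)^{-1}g\big)\,d\mu_X(g).\tag{2}$$

Letting $X\to X_0$ in (2), and separately taking $X=hX_0$, gives two facts.

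- **(F1)** If $\mu$ is continuous, then $X\mapsto\mu_X$ is continuous on $\Omega$.
- **(F2)** If $\mu$ is $L$-exact, then the functional $\varphi\mapsto\int\varphi\,d\mu_X$ on $\mathcal P_L$ is continuous in $X\in\Omega$. Moreover, $\mu_{hX}$ and $h_*\mu_X$ agree on $\mathcal P_L$.

**Hard inputs.** Let $m=\lfloor n/2\rfloor$ and $\mathrm{St}_m=\{Y\in\mathbb R^{3\times m}:YY^\top=I\}$. This Stiefel manifold is $(m-4)$-connected.

Let $\iota(Y)$ consist of the points $y_j\pm3je_3$ for $j=1,\dots,m$, together with the origin if $n$ is odd. Since $|y_j|\le1$, different pairs lie in disjoint shells. An orthogonal map preserving $\iota(Y)$ therefore fixes every midpoint $y_j$, so it is the identity. The points are distinct, and hence $\iota(Y)\in\Omega$. If $he_3=\pm e_3$, then $\iota(hY)=h\iota(Y)$ as multisets.

**A circle Borsuk–Ulam theorem.** An $S^1$-equivariant continuous map $S^{2N+1}\to\mathbb C^N$ has a zero if all weights on the target are nonzero (Fadell et al., 1982).

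Identify the horizontal plane with $\mathbb C$. Send a unit vector $w\in\mathbb C^{N+1}$ to the matrix with columns $(w_j,0)$ and $(iw_j,0)$ for all $j$, followed by $e_3$ and zero columns. This maps $S^{2N+1}$ equivariantly into $\mathrm{St}_m$ when $m\geq 2N+3$. We obtain:

- **(F3)** If $n\ge4N+6$, any $N$ continuous complex functions on $\Omega$ that transform under $R_t$ with nonzero integer weights have a common zero.

**Coordinates.** Lift $g\in\mathrm{SO}(3)$ to $\mathrm{SU}(2)$, and let $z=(z_1,z_2)$ be the first row of the lift. It is defined up to sign. Choose the covering map so that left multiplication by $R_t$ sends $z$ to $e^{it/2}z$. Left multiplication by a suitable horizontal half-turn $Q$ sends $z$ to $(-\bar z_2,\bar z_1)$.

Every quadratic monomial in $z,\bar z$ is an affine function of $g$. So even polynomials of degree at most $2L$ define elements of $\mathcal P_L$. We use the same coordinates on the other component through $g\mapsto-g$. Put $\omega_a=z_a^2/|z_a|^2$, which has weight one.

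### A.7 Proof of Theorem 5.1

**The bound $L+1$.** The $2L$ functions $|z_a|^{2L}\omega_a^j$, for $a=1,2$ and $1\le j\le L$, lie in $\mathcal P_L$ and have weight $j$. By (F2) and (F3), they all integrate to zero against some $\mu_X$.

For at least one $a$, the measure $|z_a|^{2L}\mu_X$ is nonzero. The functions $1,\omega_a,\dots,\omega_a^L$ are nonzero and mutually orthogonal for this measure. So it has at least $L+1$ atoms.

**A fixed-point lemma.** The sharp bound uses the following consequence of the Segal conjecture. This use of the conjecture is known (compare Bartsch, 1992), and we include the argument.

*Let $H$ be a finite 2-group and $U$ a finite-dimensional real representation with $U^H=0$. Let $E_r$ be the $r$-skeleton of a model of $EH$ with finite skeleta. For large $r$ there is no continuous $H$-map $E_r\to U\setminus\{0\}$.*

Let $\pi_H^U$ denote equivariant stable cohomotopy in degree $U$, and let $\mathcal I$ be the augmentation ideal of the Burnside ring. The Segal conjecture (Carlsson, 1984), in the form of Adams et al. (1988), states that
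$$\{\pi_H^U(\mathrm{pt})/\mathcal I^j\pi_H^U(\mathrm{pt})\}_j\to\{\pi_H^U(E_r)\}_r$$
is an isomorphism of pro-groups. In particular, for large $r$ the kernel of $\pi_H^U(\mathrm{pt})\to\pi_H^U(E_r)$ lies in $\mathcal I\pi_H^U(\mathrm{pt})$.

Let $\epsilon\in\pi_H^U(\mathrm{pt})$ be the class of the inclusion $S^0\to S^U$. An $H$-map $E_r\to U\setminus\{0\}$ puts $\epsilon$ in this kernel, by moving $0$ to $\infty$ along the rays it defines.

Now take degrees on $H$-fixed points. The class $\epsilon$ has degree 1. Every element of $\mathcal I\pi_H^U(\mathrm{pt})$ has even degree, because $|S^H|\equiv|S|\pmod 2$ for every finite $H$-set $S$. This contradiction proves the lemma.

**The bound $4L+4$.** Choose $2^j>L$. Let $H$ be the 2-group generated by $R_{2\pi/2^j}$, $Q$ and $-I$. It preserves $\{\pm e_3\}$. Let $U$ be the invariant complement of the $H$-fixed subspace in the dual of $\mathcal P_L$.

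By (F2), projecting the moment functional of $\mu_{\iota(Y)}$ onto $U$ gives a continuous $H$-map $\mathrm{St}_m\to U$. The free complex $E_r$ maps equivariantly to $\mathrm{St}_m$ when $m\ge r+3$, by connectivity. So for $n\ge n_0(L)$, the lemma gives an $X$ such that integration against $\mu_X$ is $H$-invariant on $\mathcal P_L$.

Invariance under $-I$ gives each component of $\mathrm O(3)$ mass $1/2$. Let $\rho$ be the restriction of $\mu_X$ to either component, and choose a lift $z$ for each of its atoms. For $0\le p\le L$, let $\mathcal F_p\subset L^2(\rho)$ be spanned by the monomials of degree $p$ in $z$ and degree $L-p$ in $\bar z$.

These spaces are mutually orthogonal. Indeed, for $\varphi\in\mathcal F_p$ and $\psi\in\mathcal F_{p'}$, the product $\varphi\bar\psi$ comes from an element of $\mathcal P_L$ of weight $p-p'$. If $p\ne p'$, then $0<|p-p'|<2^j$, so invariance under $R_{2\pi/2^j}$ makes its integral zero.

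Each space has dimension at least two. The half-turn $Q$ negates $|z_1|^2-|z_2|^2$ and $z_1\bar z_2$, so $\int zz^*d\rho$ is a positive multiple of the identity. Hence two atoms have linearly independent lifts. Take a linear form $\ell$ that vanishes at either one of these lifts and not at the other. Then $\ell^p\bar\ell^{\,L-p}\in\mathcal F_p$ has the same property, and the two choices give independent elements.

Thus $\dim L^2(\rho)\ge2(L+1)$ on each component, and $\mu_X$ has at least $4L+4$ atoms. ∎

### A.8 Proof of Theorem 5.2

Fix smooth functions $\chi_1,\chi_2\geq0$ of $|z_1|^2$ with sum 1, such that $\chi_a=0$ when $|z_a|^2\le1/4$. For $a=1,2$ and $1\le j\le16k$, define
$$m_{a,j}(X)=\frac1{2\pi}\int_0^{2\pi}\!\!\int(\chi_a\omega_a^j)(R_{-t}g)\,d\mu_{R_tX}(g)\,dt .$$
These $32k$ functions are continuous on $\Omega$ by (F1). A change of variable shows that $m_{a,j}$ has weight $j$. By (F3) they have a common zero $X_0$. Choose $a$ with $\int\chi_a\,d\mu_{X_0}\ge1/2$.

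On the atoms of $\mu_{X_0}$ where $\chi_a>0$, the function $\omega_a$ takes at most $k$ values. Surround each value by an arc of half-width $\eta=\pi/(4k)$. Let $T$ be the Fejér mean of degree $16k$ of the indicator of the union of these arcs. Then $0\le T\le1$, and the mean $T_0$ of $T$ is at most $1/4$.

The normalized Fejér kernel has mass at most $\pi/((16k+1)\eta)<1/4$ outside $[-\eta,\eta]$. So $T\ge3/4$ at each of the values. Therefore $\varphi=\chi_a\cdot(T(\omega_a)-T_0)$ satisfies
$$\int\varphi\,d\mu_{X_0}\ge\tfrac14 .$$

Take the test encoder $f_\varphi$ based at $X_0$. By (2), $\mathrm{Sym}_\mu f_\varphi(X_0)\ge1/4$. The function $\varphi$ is a linear combination of the $\chi_a\omega_a^j$ and their conjugates, so (2) also shows that $\mathrm{Sym}_\mu f_\varphi(R_tX_0)$ has mean zero in $t$. The defect on $f_\varphi$ is thus at least $1/4$.

Bernstein's inequality gives $\|T^{(i)}\|_\infty\le(16k)^i$. The phase of $\omega_a$ has bounded derivatives on the support of $\chi_a$. So the $s$-th derivative of $\varphi$ along any curve of unit-speed rotations is at most $C_sk^s$. The same bound holds for $f_\varphi$, since $\beta\le1$ is invariant and at most one term of $f_\varphi$ is nonzero on each orbit. Hence $f_\varphi/(C_sk^s)$ is $s$-smooth and has defect at least $k^{-s}/(4C_s)$. ∎

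### A.9 Proof of Proposition 5.3

Since $n\ge6$, the set $\Omega$ is nonempty. If $\mu$ is constant and $L$-exact, (F2) shows that it agrees with Haar measure on $\mathcal P_L$. The square of a nonzero real form of degree $L$ in the four real coordinates of $z$ has positive Haar integral on each component. So no such form vanishes at all atoms of a component. These forms make up a space of dimension $\binom{L+3}3$, which gives the first bound.

For the second bound, choose $2k$ disjoint balls of radius comparable to $k^{-1/3}$ in $\mathrm O(3)$. At least $k$ of them contain no atom. Let $\varphi$ be a sum of smooth nonnegative bumps on these balls, with $s$-th derivatives at most 1 and height comparable to $k^{-s/3}$.

By (2), $\mathrm{Sym}_\mu f_\varphi(X_0)=0$. The Haar average over $h$ of $\mathrm{Sym}_\mu f_\varphi(hX_0)$ equals the Haar integral of $\varphi$, which is at least $c_s'k^{-s/3}$. ∎
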